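# Hyperbolic 3-manifolds that bound geometrically with nearly optimal volume ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolpakov, Martelli and Tschantz constructed infinitely many compact orientable hyperbolic 4-manifolds $M$ with connected geodesic boundary and $\operatorname{Vol}M/\operatorname{Vol}\partial M\approx 51.95$. We lower this ratio to $0.6054\ldots$, within a factor $1.41$ of Miyamoto's universal lower bound. Among manifolds tessellated by right-angled 120-cells we find the exact optimum. We also construct geometric boundaries that are not orientation double covers, and geometric boundaries made of $4n$ right-angled dodecahedra for every $n$. No proof requires a computer.

## 1. Introduction

A *filling* of a closed connected orientable hyperbolic 3-manifold $N$ is a compact connected orientable hyperbolic 4-manifold $M$ whose boundary is totally geodesic and isometric to $N$. If a filling exists, $N$ *bounds geometrically*. The *ratio* of $M$ is $\operatorname{Vol}M/\operatorname{Vol}\partial M$.

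Let $V_D=4.3062\ldots$ and $V_Z=34\pi^2/3$ be the volumes of the right-angled dodecahedron $D$ and 120-cell $Z$. Tessellations are face to face, and their cells need not be embedded.

### Known results

Kolpakov, Martelli and Tschantz [KMT] proved that for every $n\ge1$ some manifold tessellated by $16n$ copies of $D$ has a filling tessellated by $32n$ copies of $Z$.

* **Ratio.** Their ratio $2V_Z/V_D\approx51.95$ is the smallest I have found stated for an infinite family of fillings. Douba and Vargas Pallete [DV] recently built incommensurable families with a fixed, unspecified ratio and disconnected boundary. Cutting the Davis manifold [D], of volume about 342, along the hypersurface of volume about 200 studied by Ratcliffe and Tschantz [RT] gives roughly $0.85$, if both sides of the cut are counted.
* **Lower bound.** Miyamoto [Mi] proved that every finite-volume hyperbolic 4-manifold with non-empty geodesic boundary has ratio at least $0.432\ldots$.
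* **Smallest example.** The smallest closed 3-manifold recorded as having a filling is that of [KMT], of volume $16V_D\approx68.90$; see [Ma].
* **Other boundaries.** Long and Reid [LR] construct geometric boundaries in every dimension, and many more come from the embedding theorems of [Ma, KRS]. Chu and Kolpakov [CK] show that there are super-exponentially many. These constructions produce orientation double covers, and Chu and Kolpakov state that they know no geometric boundary that is not one. The rational homology spheres of [FKR] are only shown to bound non-orientable manifolds.

### New results

Let $v=0.2052887\ldots$ be the volume of the compact Coxeter tetrahedron whose diagram is a 4-cycle labelled $3,3,3,5$ [JKRT].

**Theorem A.** *For every $n\ge1$ there is a closed hyperbolic 3-manifold of volume $14400\,nv$ with a filling of volume $16nV_Z$. The ratio is*
$$\frac{17\pi^2}{1350\,v}=0.6054\ldots$$

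These fillings have half the volume of those in [KMT], and their boundaries are more than 42 times larger. The infimum of the ratio over all fillings therefore lies in $[0.432,\,0.606]$. I do not determine it.

**Theorem B.** *There is a filling with Euler characteristic $61$. Infinitely many closed hyperbolic 3-manifolds have a filling of odd Euler characteristic, and none of them is the orientation double cover of a non-orientable manifold.*

**Theorem C.** *A hyperbolic 4-manifold with geodesic boundary that is tessellated by $k$ copies of $Z$ has at most $24k$ dodecahedra in its boundary. For every $n\ge1$, equality is attained by a filling with $k=16n$. Hence the least ratio of a filling tessellated by copies of $Z$ is exactly*
$$\frac{V_Z}{24V_D}=1.0823\ldots$$
*The optimal fillings with $16n$ cells have at least $(n-1)!/A^n$ pairwise non-isometric boundaries, for a constant $A$.*

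**Theorem D.** *There is a constant $c$ such that for every $n\ge1$ some manifold tessellated by $4n$ copies of $D$ has a filling tessellated by $cn$ copies of $Z$. In particular, a closed manifold of volume $4V_D\approx17.22$ bounds geometrically.*

The last sentence of Theorem D could also be obtained by combining Goerner's computer census [G] with [Ma, KRS], although I have not seen this noted. The new content is the family for all $n$ with constant ratio.

In Theorems A, B and C we do not cut a closed manifold along a one-sided hypersurface. We start from an orbifold with large boundary and find manifold covers in which the whole boundary stays connected.

## 2. Two prisms

Put $\varphi=(1+\sqrt5)/2$. We use two Coxeter groups $\Gamma=\langle s_1,\dots,s_5\rangle$. In each case let $\Delta=\langle s_1,\dots,s_4\rangle$, let $G=(-2\cos(\pi/m_{ij}))$ be the Gram matrix, and let $G_\Delta$ be its upper left $4\times4$ block. Write $\Gamma_J=\langle s_j:j\in J\rangle$. All unlisted $m_{ij}$ with $i\ne j$ equal 2.

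| | Type I | Type II |
|---|---|---|
| label 5 | $m_{12}$ | $m_{34}$ |
| label 3 | $m_{23},m_{34},m_{14},m_{35}$ | $m_{14},m_{24},m_{15}$ |
| $\det G_\Delta$ | $2-5\varphi$ | $4-4\varphi$ |
| $\det G$ | $-8\varphi$ | $4-6\varphi$ |
| orders, $J=123,124,134,234$ | $120,120,24,24$ | $8,24,120,120$ |
| orders, $J=125,135,145,235,245,345$ | $20,12,12,24,8,24$ | $12,12,24,8,12,20$ |
| types, $J=1235,1245,1345,2345$ | $H_4,\ H_3A_1,\ A_4,\ D_4$ | $A_2A_1^2,\ A_4,\ H_4,\ H_3A_1$ |
| their orders | $14400,240,120,192$ | $24,120,14400,240$ |

Thus $\Gamma_J$ is finite exactly when $J\not\supset\{1,2,3,4\}$. Every finite subgroup of $\Gamma$ is conjugate into one of these finite groups. The formula $\chi(\Gamma)=\sum(-1)^{|J|}/|\Gamma_J|$, summed over the finite $\Gamma_J$, gives
$$\chi(\Gamma_{\rm I})=1-\frac52+\frac{121}{60}-\frac{21}{40}+\frac4{225}=\frac{17}{1800},$$
$$\chi(\Gamma_{\rm II})=1-\frac52+\frac{21}{10}-\frac{13}{20}+\frac{781}{14400}=\frac{61}{14400}.$$

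In both cases $G$ has signature $(4,1)$ and $G_\Delta$ has signature $(3,1)$. Realise $G$ by a basis $e_1,\dots,e_5$ of $\mathbb R^{4,1}$. Let $e_0$ be orthogonal to $e_1,\dots,e_4$, with $(e_0,e_0)=2$ and $(e_0,e_5)<0$. Then
$$(e_0,e_5)^2=2\det G/\det G_\Delta>4.$$

By Vinberg's description of acute-angled polytopes [V2], the vectors $e_0,\dots,e_5$ are the outer normals of a Coxeter polytope $P\subset\mathbb H^4$. Its vertices correspond to the sets $\{0\}\cup J$ and $\{5\}\cup J$, where $J$ is a 3-element subset of $\{1,2,3,4\}$. It is a compact simplicial prism, one of those classified by Kaplinskaya [K].

The facet $F_0$ is orthogonal to $F_1,\dots,F_4$ and disjoint from $F_5$. It is therefore a fundamental tetrahedron for $\Delta$ acting on the hyperplane $\Pi=e_0^\perp$. In type I its volume is $v$.

The set $\Omega=\Gamma\cdot P$ is convex, because $\Gamma$ is a standard parabolic subgroup of the reflection group of $P$. Its boundary is the disjoint union of the hyperplanes $\gamma\Pi$, for $\gamma\in\Gamma/\Delta$.

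**Lemma 1.** *Let $K<\Gamma$ be torsion-free, orientation-preserving and of finite index $d$. Then $M=K\backslash\Omega$ is a compact orientable hyperbolic manifold with geodesic boundary, and*
$$\chi(M)=d\,\chi(\Gamma),\qquad \operatorname{Vol}M=\tfrac{4\pi^2}3\chi(M),\qquad \operatorname{Vol}\partial M=d\operatorname{Vol}F_0.$$
*Its boundary components correspond to the double cosets $K\backslash\Gamma/\Delta$. In particular, $\partial M$ is connected if $K$ contains the kernel of a homomorphism $\rho$ with $\rho(\Delta)=\rho(\Gamma)$.*

*Proof.* The manifold $M$ is aspherical and consists of $d$ copies of $P$. Its volume is given by Gauss–Bonnet applied to its double. Its boundary components are the $K$-orbits of the hyperplanes $\gamma\Pi$. The last hypothesis implies $K\Delta=\Gamma$. ∎

## 3. Proof of Theorem A

Let $\Gamma$ be of type I. As in Davis's construction [D], we map $\Gamma$ onto the finite Coxeter group of type $H_4$.

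### A finite quotient

Consider the following unit vectors in Euclidean $\mathbb R^4$:
$$\alpha_1=\tfrac12(-\varphi,1,\varphi^{-1},0),\qquad \alpha_2=(1,0,0,0),\qquad \alpha_3=-\tfrac12(1,1,1,1),$$
$$\alpha_4=(0,1,0,0),\qquad \alpha_5=(0,0,0,1).$$
We have $2\alpha_i\cdot\alpha_j=G_{ij}$ with one exception: $2\alpha_1\cdot\alpha_4$ is $+1$ instead of $-1$. This sign does not affect the order of the product of the two reflections. So the reflections $r_i$ in the $\alpha_i$ define a homomorphism $\rho_0:\Gamma\to O(4)$.

All five vectors belong to the standard $H_4$ root system, the vertex set of the 600-cell. Its reflection group $W$ has order 14400. The subgroup $\langle r_1,r_2,r_3,r_5\rangle$ is itself of type $H_4$, so
$$\rho_0(\Gamma)=W=\langle r_1,r_2,r_3,r_5\rangle. \tag{1}$$

If $\Gamma_J$ is finite, its diagram is a forest. After changing the signs of some of the $\alpha_j$ with $j\in J$, the matrix $(2\alpha_i\cdot\alpha_j)_{i,j\in J}$ becomes the standard positive definite Gram matrix of $\Gamma_J$. Hence $\rho_0$ is injective on $\Gamma_J$, and $\ker\rho_0$ is torsion-free. The kernel preserves orientation because $\det r_i=-1$ for all $i$.

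### An infinitesimal deformation

To obtain every $n$, we vary the product of the Cartan entries around the cycle of the diagram, in the manner of Vinberg [V1]. Work over the ring $\mathbb D=\mathbb R[\varepsilon]/(\varepsilon^2)$. Put $\sigma_i=r_i$ for $i\neq4$, and
$$\sigma_4(x)=x-2(x_2+\varepsilon x_3)\,(0,1,-\varepsilon,0).$$

**Lemma 2.** *The assignment $s_i\mapsto\sigma_i$ defines a homomorphism $\rho:\Gamma\to GL_4(\mathbb D)$, and $\rho(\Delta)=\rho(\Gamma)$.*

*Proof.* Write $\sigma_i(x)=x-f_i(x)y_i$. Here $y_i=\alpha_i$ and $f_i(x)=2\alpha_i\cdot x$ for $i\ne4$, while $y_4=(0,1,-\varepsilon,0)$ and $f_4(x)=2(x_2+\varepsilon x_3)$. Only the relations involving $s_4$ need checking.

Since $f_4(y_4)=2$, we have $\sigma_4^2=1$. For $j=2,5$ we have $f_4(y_j)=f_j(y_4)=0$, so $\sigma_4$ commutes with $\sigma_j$. For $j=1,3$ we have
$$f_4(y_1)f_1(y_4)=(1+\varepsilon\varphi^{-1})(1-\varepsilon\varphi^{-1})=1,$$
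$$f_4(y_3)f_3(y_4)=(1+\varepsilon)(1-\varepsilon)=1.$$
For either $j$, rescale $y_j$ by a unit and $f_j$ by its inverse so that $f_4(y_j)=f_j(y_4)=-1$. Then $\sigma_4\sigma_j\sigma_4$ and $\sigma_j\sigma_4\sigma_j$ both equal $x\mapsto x-(f_4+f_j)(x)(y_4+y_j)$. This proves the first claim.

Let $w$ be the longest element of $\langle s_1,s_2,s_4\rangle$, a subgroup of $\Delta$ of type $H_3$. The maps $\sigma_1,\sigma_2,\sigma_4$ involve only the first three coordinates, and $\rho_0(w)$ is $-I$ on these coordinates. So $\rho(w)=(-I+\varepsilon X)\oplus1$ for some real matrix $X$. Since $w^2=1$, we get $X=0$. Thus
$$E=\operatorname{diag}(-1,-1,-1,1)\in\rho(\Delta).$$
Now $E\alpha_3=\frac12(1,1,1,-1)$ and $r_3E\alpha_3=-\alpha_5$. Hence $\sigma_5=(r_3E)\,r_3\,(r_3E)^{-1}$ lies in $\rho(\Delta)$. ∎

### The manifolds

Let $T$ be the kernel of the map $\rho(\Gamma)\to W$ that sets $\varepsilon=0$. It has finite index in $\rho(\Gamma)$, so it is finitely generated. It consists of matrices $I+\varepsilon X$, so it is free abelian.

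By (1), the undeformed reflection $r_4$ lies in $\rho(\Gamma)$. Hence $T$ contains $r_4\sigma_4\neq I$. It follows that $T$ has a subgroup $T_n$ of index $n$ for every $n\geq 1$.

The group $K_n=\rho^{-1}(T_n)$ has index $14400n$ in $\Gamma$ and satisfies $\ker\rho\subset K_n\subset\ker\rho_0$. By Lemmas 1 and 2, $M_n=K_n\backslash\Omega$ is an orientable manifold with connected boundary of volume $14400nv$. Moreover $\chi(M_n)=136n$, so
$$\operatorname{Vol}M_n=\tfrac{544}{3}\pi^2n=16nV_Z.\qquad∎$$

## 4. Proof of Theorem B

**Lemma 3.** *If $N$ has a filling $M$ with $\chi(M)$ odd, then $N$ is not an orientation double cover.*

*Proof.* Suppose that it is. By geometrization and Mostow rigidity, $N$ then has a free orientation-reversing isometric involution $\iota$. Identifying $x$ with $\iota(x)$ on $\partial M$ gives a closed orientable hyperbolic 4-manifold. Its Euler characteristic is $\chi(M)$, since closed 3-manifolds have $\chi=0$. But a closed orientable hyperbolic 4-manifold has signature zero, and hence even Euler characteristic. ∎

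Let $\Gamma$ be of type II. Reduction modulo a prime is a standard source of torsion-free subgroups; see [EM]. We choose a prime that divides $\det G$, so that the form drops to rank four and $\Delta$ can generate the whole image.

### Reduction modulo 11

Let $\mathcal O=\mathbb Z[\varphi]$ and $\mathfrak p=(3\varphi-2)$. Then $\mathcal O/\mathfrak p=\mathbb F_{11}$, with $\varphi\mapsto8$. The group $\Gamma$ acts faithfully on $\mathcal O^5=\bigoplus\mathcal Oe_i$ by $s_i(x)=x-(x,e_i)e_i$. For $j\ge1$ let $\Gamma(j)$ be the kernel of this action modulo $\mathfrak p^j$.

In $\mathbb F_{11}^4$ with the usual dot product, put
$$u_1=(1,0,0,0),\qquad u_2=(0,1,0,0),\qquad u_3=(0,0,1,0),$$
$$u_4=(5,5,-4,-1),\qquad u_5=(5,0,0,3).$$
Then $2u_i\cdot u_j\equiv G_{ij}\pmod{\mathfrak p}$ for all $i,j$. The surjection $\mathbb F_{11}^5\to\mathbb F_{11}^4$ given by $e_i\mapsto u_i$ therefore intertwines $s_i$ with the reflection $t_i(x)=x-2(x\cdot u_i)u_i$. We obtain a homomorphism $\rho:\Gamma\to O_4(\mathbb F_{11})$.

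The kernel of that surjection is a line in the radical of the form, so $\Gamma$ fixes it pointwise. Hence $\ker\rho$ acts unipotently on $\mathbb F_{11}^5$. Since $\Gamma(1)/\Gamma(j)$ is an 11-group,
$$\ker\rho/\Gamma(j)\ \text{ is a finite 11-group for every } j. \tag{2}$$
The groups $\Gamma(j)$ intersect trivially, and $\Gamma$ has no element of order 11. So $\ker\rho$ is torsion-free.

**Lemma 4.** $\rho(\Delta)=\rho(\Gamma)$.

*Proof.* Let $\Sigma$ be the set of vectors $x$ with $x\cdot x=1$ whose reflection lies in $\rho(\Delta)$. It is invariant under $t_1,t_2,t_3$ and $x\mapsto-x$, and hence under all sign changes of coordinates. It is also invariant under $t_4$, and it contains $u_4$.

In the table below, the first input is a sign change of $u_4$. Each later input is a sign change of the preceding output.

| $x$ | $x\cdot u_4$ | $t_4(x)$ |
|---|---|---|
| $(-5,5,4,-1)$ | $-4$ | $(2,1,5,2)$ |
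| $(2,-1,-5,2)$ | $1$ | $(3,0,3,4)$ |
| $(3,0,-3,4)$ | $1$ | $(4,1,5,-5)$ |
| $(-4,1,5,5)$ | $4$ | $(0,5,4,2)$ |
| $(0,5,-4,2)$ | $6$ | $(-5,0,0,3)$ |

The last output is a sign change of $u_5$, so $u_5\in\Sigma$. ∎

### Euler characteristic 61

The dot product has square discriminant, so
$$|O_4(\mathbb F_{11})|=2\cdot11^2(11^2-1)^2=2\cdot11^2\cdot14400.$$
The group $Q=\rho(\Gamma)$ is generated by reflections in vectors of norm 1. It therefore lies in the kernel of the spinor norm, which has index two. It also contains an isomorphic image of $\Gamma_{1345}$, of order 14400. Hence $|Q|=14400\cdot11^a$ for some $a\le2$.

Let $K$ be the preimage in $\Gamma$ of a Sylow 11-subgroup of $Q$. It has index 14400. It is torsion-free, because finite subgroups of $\Gamma$ inject into $Q$ and have order prime to 11. It preserves orientation, because $\det\rho$ is the orientation character. By Lemmas 1 and 4, $K\backslash\Omega$ is a filling with Euler characteristic 61.

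### Infinitely many examples

By (2), the index of $\Gamma(j)$ in $K$ is a power of 11. So $M(j)=\Gamma(j)\backslash\Omega$ has odd Euler characteristic.

The number of boundary components of $M(j)$ is $[\Gamma:\Gamma(j)\Delta]$. Since $\Gamma=(\ker\rho)\Delta$, this number divides $[\ker\rho:\Gamma(j)]$, so it is odd. As $\Gamma(j)$ is normal, all the components are isometric to $N(j)=(\Delta\cap\Gamma(j))\backslash\Pi$, and $s_1$ induces an orientation-reversing isometry of $N(j)$.

We can therefore glue all but one of the components in pairs so that the result is orientable. This gives a filling of $N(j)$ with the same odd Euler characteristic. The volumes of the $N(j)$ tend to infinity, since the $\Gamma(j)$ are nested with trivial intersection. Lemma 3 completes the proof. ∎

## 5. Proof of Theorem C

### The upper bound

Two adjacent facets of one cell cannot both lie in the boundary, since they would form a corner. So we must bound the size $m$ of a set of pairwise non-adjacent facets of $Z$. The bound $m\le24$ is well known, and the proof is short.

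A dodecahedron has at most three pairwise disjoint faces. Indeed, the faces disjoint from a given face are a ring of five together with one face that meets all five. So each of the other $120-m$ facets is adjacent to at most three of the chosen ones. Thus $12m\le3(120-m)$, which gives $m\le24$.

### The five-colouring

Identify the facets of $Z$ with the binary icosahedral group $I^*$ of unit quaternions. The maps $x\mapsto pxp'$ with $p,p'\in I^*$ are orientation-preserving symmetries of $Z$. The neighbours of the facet $q$ are the facets $cq$, where $c$ runs through the conjugacy class $\mathcal C$ of the twelve elements with real part $\varphi/2$.

Let $I^*$ act on $\{0,1,2,3,4\}$ through $I^*/\{\pm1\}\cong A_5$. Then $\mathcal C$ maps bijectively onto a conjugacy class of 5-cycles. For any $i\ne j$, exactly three of its elements send $i$ to $j$. Choose the numbering so that those sending $0$ to $1$ are
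$$c_1=(0\,1\,2\,3\,4),\qquad c_2=(0\,1\,3\,4\,2),\qquad c_3=(0\,1\,4\,2\,3).$$
They are permuted cyclically under conjugation by a lift $u\in I^*$ of $(2\,3\,4)$. In $A_5$ we have
$$c_2c_1^{-1}=(0\,2\,3),\qquad c_3c_2^{-1}=(0\,3\,4),\qquad c_1c_3^{-1}=(0\,4\,2).$$
Consequently,
$$\text{the six elements } c_kc_j^{-1}\ (j\ne k)\text{ are distinct 3-cycles in } A_5. \tag{3}$$

Give the facet $q$ the colour $q(0)$. This is the classical five-colouring: each colour is used 24 times, and each facet has three neighbours of each other colour.

For a facet $q$ of colour 1, define
$$\tau_q(x)=u\,x\,(q^{-1}u^{-1}q).$$
This symmetry fixes the facet $q$. Since $q^{-1}u^{-1}q$ fixes $0$, it permutes the colours by $(2\,3\,4)$. It also cyclically permutes the three colour-0 neighbours $c_k^{-1}q$ of $q$.

Let $Q_8<I^*$ be the preimage of the Klein four-group fixing $0$. It is a quaternion group. Acting by right multiplication, it preserves colours and splits the colour-1 facets into three orbits $\mathcal F_0,\mathcal F_1,\mathcal F_2$.

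A colour-0 facet $p$ has exactly one neighbour in each $\mathcal F_i$. Indeed, its colour-1 neighbours are the $c_kp$, and for $j\ne k$ the element $(c_jp)^{-1}c_kp$ is a 3-cycle by (3), so it is not in $Q_8$.

Let $\mathcal H$ be the bipartite graph on $\mathcal F_1\cup\mathcal F_2$ with one edge for each colour-0 facet, joining its neighbours in $\mathcal F_1$ and $\mathcal F_2$. Fix $q_*\in\mathcal F_1$.

**Lemma 5.** *The graph $\mathcal H$ with the vertices $\pm q_*$ deleted is connected.*

*Proof.* Identify $\mathcal F_1$ and $\mathcal F_2$ equivariantly with $Q_8$, with $q_*$ corresponding to $1$. There are $a,b,d\in Q_8$ such that each $g\in\mathcal F_1$ is joined to $ag,bg,dg\in\mathcal F_2$.

An edge joins facets of the form $q=c_jp$ and $q'=c_kp$. By (3), the images of $q$ and $q'$ in $A_5$ determine $j$ and $k$, and hence the image of $p$. So $\mathcal H/\{\pm1\}$ has no double edges, and $a,b,d$ are distinct modulo $\pm1$.

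The quotient is thus $K_{4,4}$ minus a perfect matching. This is the graph of a cube, which stays connected when one vertex is deleted. It remains to join some vertex to its negative while avoiding $\pm q_*$.

The element $h=b^{-1}a$ has order 4. For $g\in\mathcal F_1$ outside $\langle h\rangle$, the path
$$g,\quad ag,\quad hg,\quad ahg,\quad h^2g=-g$$
does this. ∎

### The construction

We combine the colouring with mutations, a technique used for cusped manifolds in [KS].

Take eight copies of $Z$ indexed by $\mathbb F_2^3$, with basis $b_2,b_3,b_4$. For $i=2,3,4$, glue the copy $x$ to the copy $x+b_i$ by the identity along all facets of colour $i$. The result is a connected orientable hyperbolic manifold $Y$ with right-angled corners.

For each facet $q$ of $Z$ of colour 0 or 1, the eight copies of $q$ form a facet $\tilde q$ of $Y$. It is connected, because $q$ has neighbours of colours 2, 3 and 4. Facets of $Y$ of the same colour are disjoint.

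Combined with the cyclic permutation of $b_2,b_3,b_4$, each $\tau_q$ induces an orientation-preserving isometry of $Y$. This isometry preserves $\tilde q$ and cyclically permutes the three colour-0 facets that meet $\tilde q$.

Let $\pi,\pi'\in S_n$ generate a transitive group. Take copies $Y_1^+,\dots,Y_n^+$ of $Y$ and oppositely oriented copies $Y_1^-,\dots,Y_n^-$. For each $q$ of colour 1, glue $\tilde q\subset Y_i^+$ to the facet $\tilde q$ of:

* $Y_i^-$, by the identity, if $q\in\mathcal F_0$;
* $Y_i^-$, by $\tau_q$, if $q\in(\mathcal F_1\cup\mathcal F_2)\setminus\{\pm q_*\}$;
* $Y_{\pi(i)}^-$, by the identity, if $q=q_*$;
* $Y_{\pi'(i)}^-$, by the identity, if $q=-q_*$.

The right-angled corners are matched in pairs. So we obtain a compact orientable hyperbolic manifold $M(\pi,\pi')$ whose geodesic boundary $N(\pi,\pi')$ is the union of all the colour-0 facets. It has $16n$ cells and $24\cdot16n$ boundary dodecahedra.

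We check that the boundary is connected. Write $(p,i,\pm)$ for the colour-0 facet $\tilde p$ of $Y_i^\pm$.

1. The gluings along $\mathcal F_0$ join $(p,i,+)$ to $(p,i,-)$ for every $p$ and $i$.
2. For fixed $i$, the gluing by $\tau_q$ then joins the pieces belonging to the three colour-0 neighbours of $q$.
3. Every $p$ has a neighbour in $\mathcal F_2$. By Lemma 5, all pieces with the same index $i$ are therefore joined, without using $\pm q_*$.
4. Transitivity of $\langle\pi,\pi'\rangle$ joins the different indices.

Hence $M(\pi,\pi')$ is a filling that attains the bound.

### Counting

We follow the usual strategy of counting covers [BGLM]. Let $N_1$ be the boundary obtained for $n=1$. By step 3, it stays connected when cut along the surfaces coming from $\pm q_*$. The cover $N(\pi,\pi')\to N_1$ consists of $n$ copies of this cut manifold, glued according to $\pi$ and $\pi'$.

Equivalent covers therefore have simultaneously conjugate pairs $(\pi,\pi')$. Taking $\pi$ to be a fixed $n$-cycle and $\pi'$ arbitrary gives at least $(n-1)!$ inequivalent covers.

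It remains to show that a fixed $n$-sheeted cover $N$ admits at most $A^n$ local isometries to $N_1$. Fix $\delta>0$ smaller than a tenth of the injectivity radius of $N_1$. Choose a $\delta$-dense set of $m$ points in $N_1$. Its preimage is a $\delta$-dense set of $mn$ points in $N$.

For a local isometry $f:N\to N_1$, record for each of these $mn$ points a chosen point of $N_1$ within $\delta$ of its image. Two maps with the same record are everywhere within $4\delta$, so they are homotopic. They then lift to isometries of $\mathbb H^3$ at bounded distance from each other, so they are equal. Thus $A=m^m$ works. ∎

## 6. Proof of Theorem D

**Lemma 6.** *There is a closed non-orientable manifold tessellated by two copies of $D$ that has a connected non-orientable cover of every degree.*

*Proof.* Three mutually orthogonal symmetry planes cut $D$ into eight congruent combinatorial cubes, known as Lambert cubes. Label the faces of one of them $A_i,B_i$, for $i\in\mathbb Z/3$. The $A_i$ lie on the symmetry planes, and $B_i$ is opposite to $A_i$. The labels can be chosen so that the angle between $A_{i-1}$ and $B_i$ is $\pi/4$. All other dihedral angles are right.

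The reflections $a_i,b_i$ in these faces generate a Coxeter group $\Lambda$ that preserves the dodecahedral tessellation of $\mathbb H^3$. Let $e_1,e_2,e_3$ now denote the standard basis of $\mathbb F_2^3$. Define involutions of $\mathbb F_2\times\mathbb F_2^3$ by
$$a_i(t,x)=(t,\ x+e_i),\qquad b_i(t,x)=(t+x_i+x_{i-1},\ x+e_i+e_{i-1}).$$
Put $z(t,x)=(t+1,x)$. Direct substitution shows that the $a_i$ commute with each other, the $b_i$ commute with each other, $a_{i+1}$ commutes with $b_i$, and
$$(a_{i-1}b_i)^2=z,\qquad b_1b_2b_3=z.$$
So these formulas define a transitive action of $\Lambda$ on 16 points.

Every element of $\Lambda$ acts on the coordinate $x$ by a translation. The vertex groups of the cube are
$$\langle a_1,a_2,a_3\rangle,\quad \langle b_1,b_2,b_3\rangle,\quad \langle a_{i-1},b_i\rangle\times\langle a_{i+1}\rangle,\quad \langle a_{i-1},b_i\rangle\times\langle b_{i+1}\rangle.$$
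They have orders $8,8,16,16$, and they induce translation groups of orders $8,4,8,8$. So the only non-trivial elements of these groups that fix $x$ are $b_1b_2b_3$ and $(a_{i-1}b_i)^2$. These act as $z$, which has no fixed point.

Thus all vertex groups act freely, and the stabiliser $H$ of $(0,0)$ is torsion-free of index 16. It contains the orientation-reversing elements $h_i=b_ia_ia_{i-1}$. Hence $X=H\backslash\mathbb H^3$ is non-orientable and is tessellated by two dodecahedra.

We now find, for each $n$, a subgroup $H_n<H$ of index $n$ that contains an orientation-reversing element.

*Odd $n$.* Since $\chi(X)=0$ and $H_3(X;\mathbb Q)=0$, the first Betti number of $X$ is positive. So $H$ has a subgroup $H_n$ of index $n$. A subgroup of odd index cannot lie in the orientation-preserving subgroup.

*Even $n=2m$.* All relations of $\Lambda$ between distinct generators have even exponents. So the parity of the number of letters $b_1$ in a word is well defined. So is the retraction $\theta$ onto the infinite dihedral group $\langle a_3,b_3\rangle$ that kills the other four generators.

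Let $H'<H$ consist of the elements with an even number of letters $b_1$. It has index two, since $h_1\notin H'$, and it contains $h_2$ and $h_3$. The generators that change $x_3$ are $a_3$, $b_3$ and $b_1$. So an element of $H'$ has an even total number of letters $a_3$ and $b_3$, and
$$\theta(H')\subset\langle b_3a_3\rangle\cong\mathbb Z.$$
We have $\theta(h_3)=b_3a_3$ and $\theta(h_2)=1$. The preimage $H_n$ of $m\mathbb Z$ in $H'$ therefore has index $2m$ in $H$ and contains $h_2$. ∎

Let $H_n^+$ be the orientation-preserving subgroup of $H_n$. The manifold $N_n=H_n^+\backslash\mathbb H^3$ is tessellated by $4n$ dodecahedra and has a free orientation-reversing isometric involution $\iota_n$. To fill it we use Martelli's thickening [Ma], in a way that is uniform in $n$.

View $\mathbb H^3$ as a hyperplane $\Pi$ of the tessellation of $\mathbb H^4$ by copies of $Z$. Extend $H$ to $\mathbb H^4$ so that it preserves the sides of $\Pi$. It then preserves the tessellation.

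Let $U$ be the union of the cells on one side of $\Pi$ that have a facet in $\Pi$. It is the orbit of one cell under a standard parabolic subgroup of the reflection group of that cell. Hence $U$ is a convex right-angled polyhedron. It is $H$-invariant, $\Pi$ is one of its facets, and its other facets are disjoint from $\Pi$.

Let $R$ be generated by the reflections in these other facets. Then $R\cdot U$ is convex, and $R$ acts simply transitively on its boundary hyperplanes. The group $R\rtimes H$ acts freely on the set of cells of $R\cdot U$, with two orbits.

By Selberg's lemma, the symmetry group of the tessellation has a torsion-free, orientation-preserving normal subgroup of finite index. Let $R_0$ be its intersection with $R$, and put $k=[R:R_0]$. Then $H$ normalises $R_0$, and $k\ge2$ because $R$ contains reflections.

The group $K_n=R_0\rtimes H_n^+$ is torsion-free and orientation-preserving, and it has index $2nk$ in $R\rtimes H$. So $K_n\backslash(R\cdot U)$ is a compact orientable manifold with geodesic boundary, tessellated by $4nk$ cells. The stabiliser of $\Pi$ in $K_n$ is $H_n^+$, so one boundary component is $N_n$. There are other components, because $K_n\Pi=R_0\Pi$ and $R_0\ne R$.

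Double the manifold along all the other components. The result is connected and orientable, with boundary $N_n\sqcup N_n$. Close up one copy by identifying $x$ with $\iota_n(x)$. This gives a filling of $N_n$ with $8kn$ cells, and $c=8k$ does not depend on $n$. ∎
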